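# A short proof of the fragility of laminar flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drivas, Ginsberg and Nualart proved that, on an open dense set of periodic channels, every stable steady Euler flow with a stagnation point has an island. We give a short direct proof. We choose two nearby channels with the same bottom wall whose stream functions have the same maximum. A nodal domain of their difference provides a path from wall to wall on which one stream function stays below its maximum, and this forces an island. The proof needs no rigidity theorem, no description of the stagnation set and no asymptotic expansion.

## 1. Introduction

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Fix $\alpha\in(0,1)$, $F\in C^2(\mathbb R)$ and $a,b\in\mathbb R$. Let $X$ be the set of pairs $(G,H)\in C^{2,\alpha}(\mathbb T)^2$ with $G<H$. We identify such a pair with the *channel*
$$D=\{(x,y)\in\mathbb T\times\mathbb R:\ G(x)<y<H(x)\}.$$
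A classical solution of
$$\Delta\psi=F(\psi)\ \text{ in }D,\qquad \psi(x,G(x))=a,\qquad \psi(x,H(x))=b \tag{1}$$
is the stream function of a steady Euler flow. By elliptic regularity it lies in $C^{2,\alpha}(\overline D)\cap C^3(D)$. We use the following terms.

- $D$ is *stable* if $F'(s)>-\lambda_1(D)$ for all $s\in\mathbb R$, where $\lambda_1(D)$ is the first Dirichlet eigenvalue of $-\Delta$.
- A *stagnation point* is a zero of $\nabla\psi$ in $\overline D$.
- $\psi$ *has an island* if there is a contractible simple closed curve in $D$ on which $\psi$ is constant and $\nabla\psi\ne0$. The neighbouring level curves then fill an open region of contractible closed streamlines.

**Theorem.** *There is an open dense set $\mathcal B\subset X$ such that, on every stable channel in $\mathcal B$, every nonconstant solution of (1) with a stagnation point has an island. Moreover, the stable channels in $\mathcal B$ are dense among all stable channels.*

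A constant solution is a fluid at rest, and occurs only when $a=b$ and $F(a)=0$. It is also set aside in [DGN, §2].

### Previous results

In a flat periodic channel, a steady flow without contractible closed streamlines is a shear flow. This was proved by Gui, Xie and Xu [GXX], following Hamel and Nadirashvili [HN] and Drivas and Nualart [DN]. Stable laminar flows without stagnation points persist under small deformations of the channel [CDG]. Stable flows with trivial homology have islands in all curved, reflection-symmetric channels [DG].

For $F\in C^4$, the theorem above is the main result of Drivas, Ginsberg and Nualart [DGN, Theorem 1.1]. Theirs is the only proof we know of. It has five steps.

1. The free-boundary rigidity theorem of [DN] is used to reduce to a flow with a single streamline $\Gamma_0$ of stagnation points.
2. A moving-plane argument shows that $\Gamma_0$ is a graph on which $\partial_y^2\psi\neq0$.
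3. The solution on a perturbed channel is expanded as $\psi+\varepsilon\varphi+O(\varepsilon^2)$ in $C^{2,\alpha}$, and the perturbed streamline is tracked in $C^1$.
4. Unique continuation shows that $\varphi$ can be made nonconstant on $\Gamma_0$, which creates an island.
5. A case analysis shows that islands persist.

### What is new

The contribution of this note is the proof. It dispenses with steps 1–3 altogether, and replaces step 5 by one strict inequality. All we need about perturbing the channel is that the solution persists and varies continuously.

The argument also gives slightly more. It requires only $F\in C^2$, and it explicitly covers stagnation points on the walls. We do not treat the further results of [DGN] on the size of islands or on walls that are not graphs.

Our key step, Proposition 4, is a nonlinear counterpart of [DGN, Lemma 2.5]. From that lemma we take the idea of fixing the bottom wall, balancing two perturbations of the top wall, and applying stability and unique continuation. The new point is to balance the *maxima of two exact solutions* and to follow a nodal domain of their difference, so that $\Gamma_0$ never appears. Nodal domain arguments for stable solutions are classical; see for example [CC].

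## 2. Preliminaries

Besides the implicit function theorem, Sard's theorem for $C^2$ functions of two variables and the Jordan curve theorem, we use three standard facts about the linear equation
$$\Delta w=cw,\qquad c\text{ bounded}. \tag{2}$$
They are usually stated for planar domains. They apply to channels through the conformal map $(x,y)\mapsto e^{y-ix}$.

- **Strong maximum principle and Hopf's lemma** [GT, §3.2]. Let $w\in C^2(D)\cap C^1(\overline D)$ solve (2) in a channel $D$, with $w\geq0$ and $w\not\equiv0$. Then $w>0$ in $D$. At a zero of $w$ on the top wall $\partial_yw<0$, and at a zero on the bottom wall $\partial_yw>0$. No sign condition on $c$ is needed, since $\Delta w-c_+w\le 0$.
- **Fredholm alternative** [GT, Theorem 6.15]. Let $c\in C^{0,\alpha}(\overline D)$. If the operator $\Delta-c$ from $\{w\in C^{2,\alpha}(\overline D):w|_{\partial D}=0\}$ to $C^{0,\alpha}(\overline D)$ is injective, then it is an isomorphism.
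- **Unique continuation** [C, A]. If a $C^2$ solution of (2) in a connected open set vanishes on a nonempty open subset, then it vanishes identically.

Suppose $\psi_1$ and $\psi_2$ solve (1) on channels contained in a stable channel $D$. Then $\partial_y\psi_1$ solves (2) with $c=F'(\psi_1)$. On the common domain, $w=\psi_1-\psi_2$ solves (2) with $c=\int_0^1F'(\psi_2+tw)\,dt$. In both cases $c>-\lambda_1(D)$, so the following lemma applies.

**Lemma 1 (maximum principle).** *Let $\Omega$ be an open subset of a channel $D$, and let $w\in C^2(\Omega)\cap C(\overline\Omega)$ solve (2) with $c>-\lambda_1(D)$. Then the closure of each component $W$ of $\{w>0\}\cap\Omega$ contains a point of $\partial\Omega$ at which $w>0$. In particular, if $w\le0$ on $\partial\Omega$ then $w\le 0$ in $\Omega$, and likewise with $\geq$.*

*Proof.* Otherwise $w=0$ on $\partial W$. For $t>0$, the function $v_t=(w-t)_+$ on $W$ is then Lipschitz with compact support in $W$. Hence
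$$\lambda_1(D)\int_W v_t^2\le\int_W|\nabla v_t|^2=\int_W\nabla w\cdot\nabla v_t=-\int_W c\,w\,v_t .$$
Letting $t\to0$ gives $\int_W(\lambda_1(D)+c)\,w^2\le0$. This is impossible, because the integrand is positive. ∎

Let $S\subset X$ be the set of stable channels on which (1) has a solution. To compare solutions on different channels, we straighten them:
$$\widehat\psi(x,s)=\psi\big(x,(1-s)G(x)+sH(x)\big),\qquad (x,s)\in A:=\mathbb T\times[0,1].$$

**Lemma 2 (continuity).** *The solution on each $D\in S$ is unique, and $\widehat\psi\in C^{2,\alpha}(A)$ depends continuously on $D\in S$. Every channel that is contained in some $D\in S$ and sufficiently close to it also belongs to $S$.*

*Proof.* Uniqueness follows from Lemma 1.

After straightening, (1) reads $L_{G,H}u-F(u)=0$, with $u=a$ at $s=0$ and $u=b$ at $s=1$. The coefficients of the linear operator $L_{G,H}$ are polynomials in $s$, $G'$, $H'$, $G''$, $H''$ and $1/(H-G)$. Since $F\in C^2$, the left side is a $C^1$ map of $(G,H,u)\in X\times C^{2,\alpha}(A)$ into $C^{0,\alpha}(A)$.

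At the solution on $D\in S$, its derivative in $u$ is the straightened form of $\Delta-F'(\psi)$ with zero boundary values. This operator is injective by Lemma 1, so it is an isomorphism. The implicit function theorem gives a continuous family of solutions on all channels near $D$. By uniqueness, it gives the only solution on each of these channels that is stable. Finally, channels contained in $D$ are stable, because shrinking a domain does not decrease $\lambda_1$. ∎

Call a nonempty open set $V\subset D$ *non-wrapping* if every simple closed curve in $V$ is contractible in $D$. By the Jordan curve theorem, a non-contractible simple closed curve separates the two walls. So $V$ is non-wrapping whenever it misses some path in $\overline D$ from wall to wall. We write $\operatorname{osc}=\max-\min$.

**Lemma 3 (island criterion).** *A solution $\psi$ has an island if and only if there is a non-wrapping set $V$ with*
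$$\operatorname{osc}_{\overline V}\psi>\operatorname{osc}_{\partial V}\psi. \tag{3}$$

*Proof.* If $\psi$ has an island, let $V$ be the disc bounded by the curve. Then $\psi$ is constant on $\partial V$. It is not constant in $V$, since $\nabla\psi\neq0$ on $\partial V$.

Conversely, assume (3). Then, say, $\max_{\overline V}\psi>\max_{\partial V}\psi$; the case of minima is symmetric. By Sard's theorem there is a regular value $t$ strictly between these two numbers. The set $V\cap\{\psi=t\}$ is a nonempty compact one-dimensional manifold without boundary. Each of its components is a simple closed curve in $V$, hence contractible. ∎

## 3. Proof of the theorem

Say that $D\in S$ *overshoots* if its solution $\psi$ takes a value outside the closed interval with endpoints $a$ and $b$.

Given $D=(G,H)\in S$ and a small $\varepsilon>0$, we lower the top wall to
$$H_\theta(x)=H(x)-\varepsilon\big(1-\cos(x-\theta)\big),\qquad\theta\in\mathbb T.$$
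Let $D_\theta\subset D$ be the channel $(G,H_\theta)$. By Lemma 2, if $\varepsilon$ is small then $D_\theta\in S$ for all $\theta$. By the same lemma, the solutions $\psi_\theta$ on $D_\theta$ satisfy
$$\sup_{\theta}\ \max_{\overline{D_\theta}}|\psi_\theta-\psi|\to0\qquad\text{as }\varepsilon\to0. \tag{4}$$

**Proposition 4.** *If $D\in S$ overshoots, then for every sufficiently small $\varepsilon>0$ there is $\theta\in\mathbb T$ such that $\psi_\theta$ has an island.*

*Proof.* The substitution
$$(\psi,\,F(s),\,a,\,b)\mapsto(-\psi,\,-F(-s),\,-a,\,-b) \tag{5}$$
preserves stability, overshooting, stagnation points and islands. So we may assume that there is a number $m$ with $\max(a,b)<m<\max\psi$.

Choose $\delta>0$ so small that the collars
$$C_-=\{G\le y\le G+\delta\},\qquad C_+=\{H-\delta\le y\le H\}$$
are disjoint and $\psi<m$ on both. By (4), for all sufficiently small $\varepsilon<\delta/2$ and all $\theta$,
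$$\psi_\theta<m<\max\psi_\theta\qquad\text{on }(C_-\cup C_+)\cap\overline{D_\theta}. \tag{6}$$

The continuous function $\theta\mapsto\max\psi_\theta-\max\psi_{\theta+\pi}$ is replaced by its negative under $\theta\mapsto\theta+\pi$. Hence it vanishes at some $\theta$. From now on, the indices $1$ and $2$ stand for this $\theta$ and for $\theta+\pi$. Thus
$$\max\psi_1=\max\psi_2=:M.$$
Consider $w=\psi_1-\psi_2$ on the connected open set $\Omega=D_1\cap D_2=\{G<y<\min(H_1,H_2)\}$. It vanishes on the bottom wall.

*Case 1: $w\not\equiv0$.* By unique continuation, $w(q)\ne0$ at some $q\in\Omega\cap C_-$. Exchanging the indices if necessary, we assume $w(q)>0$. Let $W$ be the component of $\{w>0\}\cap\Omega$ containing $q$. By Lemma 1, $\overline W$ reaches the top boundary of $\Omega$, where $y\ge H-2\varepsilon>H-\delta$. So $W$ contains a point $q'\in C_+$.

Let $\gamma$ be a path that goes vertically from the bottom wall to $q$, then inside $W$ to $q'$, and then vertically to the top wall of $D_2$. In $W$ we have $\psi_2<\psi_1\le M$. On the two vertical pieces we have $\psi_2<M$ by (6). Therefore
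$$\psi_2<M\quad\text{on }\gamma\cup\partial D_2.$$
The set $V=D_2\setminus\gamma$ is non-wrapping, and $\psi_2$ attains its maximum $M$ in $V$ but not on $\partial V$. By Lemma 3, $\psi_2$ has an island.

*Case 2: $w\equiv0$.* Since $H_1-H_2=2\varepsilon\cos(x-\theta)$, the lens
$$V=\{H_2<y<H_1\}\subset D_1$$
lies over an interval of length $\pi$. It is therefore non-wrapping. On its upper arc $\psi_1=b$, and on its lower arc $\psi_1=\psi_2=b$.

If $\psi_1$ were constant in $V$, unique continuation would give $\partial_y\psi_1\equiv0$ in $D_1$. Then $\psi_1\equiv b$, contradicting $M>b$. So (3) holds for $\psi_1$, and $\psi_1$ has an island. ∎

**Proposition 5.** *Let $D\in S$ have a nonconstant solution $\psi$. If no channel in some neighbourhood of $D$ in $S$ overshoots, then $\partial_y\psi$ has no zero in $\overline D$.*

*Proof.* By (5) we may assume $a\le b$. Then $a\le\psi\le b$, so $\partial_y\psi\ge0$ on both walls. By Lemma 1, $\partial_y\psi\ge0$ in $D$. It is not identically zero, since otherwise $\psi\equiv a$. Hence $\partial_y\psi>0$ in $D$ by the strong maximum principle.

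Let $p=(\theta,H(\theta))$ be any point of the top wall. It also lies on the top wall of $D_\theta$. Take $\varepsilon$ so small that $D_\theta$ does not overshoot. Then $\psi_\theta\le b=\psi_\theta(p)$, so $\partial_y\psi_\theta(p)\ge0$.

The function $w=\psi_\theta-\psi$ vanishes on the bottom wall. On the top wall of $D_\theta$ it equals $b-\psi$, which is zero at $p$ and positive elsewhere. By Lemma 1, $w\ge0$ in $D_\theta$. Hopf's lemma gives $\partial_yw(p)<0$, that is,
$$\partial_y\psi(p)>\partial_y\psi_\theta(p)\ge0.$$

For a point $p=(\theta,G(\theta))$ of the bottom wall, raise that wall to $G+\varepsilon(1-\cos(x-\theta))$ and call the new solution $\widetilde\psi$. The same argument, applied to $w=\psi-\widetilde\psi\ge0$, gives $\partial_y\psi(p)>\partial_y\widetilde\psi(p)\ge0$. ∎

**Proof of the theorem.** If $a=b$ and $F(a)=0$, the constant is the only solution on each stable channel, and we take $\mathcal B=X$. Otherwise no solution is constant.

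Let $U\subset S$ be the set of channels whose solution has an island or has no stagnation point.

*$U$ is open in $S$.* Fix $V$ in the straightened coordinates. Then (3) persists under uniformly small changes of $\widehat\psi$. The condition that $\nabla\widehat\psi\ne0$ on the compact set $A$ persists under $C^1$-small changes. Openness now follows from Lemmas 2 and 3.

*$U$ is dense in $S$.* Consider a nonempty relatively open subset of $S$. If it contains an overshooting channel, it meets $U$ by Proposition 4. If it does not, it is contained in $U$ by Proposition 5.

Put $\mathcal B=X\setminus\overline{S\setminus U}$, with the closure taken in $X$. This set is open, and $\mathcal B\cap S=U$ because $U$ is open in $S$. So on every stable channel in $\mathcal B$, a solution with a stagnation point has an island.

Finally, an open subset of $X$ that misses $S$ is contained in $\mathcal B$. An open subset that meets $S$ contains a point of $U$, which is a stable channel in $\mathcal B$. This proves both density statements. ∎
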